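\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GK}{\operatorname{GKdim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The Groenewold--van Hove theorem without Dirac's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear map from the Poisson algebra $P_n$ of polynomials in $2n$ canonical variables to an associative algebra $A$ preserves commutativity if it sends Poisson commuting pairs to commuting pairs. This is much weaker than Dirac's rule, and we show that a quantization cannot have even this property. If $n\ge2$ and the Gelfand--Kirillov dimension of $A$ is less than $4n$, then the range of every such map generates a nilpotent Lie algebra. Nothing else is assumed about the map or about $A$, and the bound $4n$ is sharp. For every $n\ge1$, a commutativity preserving extension of a finite multiple of the Schr\"odinger representation has finite dimensional range, and in multiplicity one it is linearization at a point. We also show that no star product on a symplectic manifold preserves commutativity.
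\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field of characteristic $0$, and let $P_n=\F[q_1,\dots,q_n,p_1,\dots,p_n]$ carry the Poisson bracket
$$\{f,g\}=\sum_{i=1}^n\Big(\frac{\partial f}{\partial q_i}\frac{\partial g}{\partial p_i}-\frac{\partial f}{\partial p_i}\frac{\partial g}{\partial q_i}\Big).$$
A linear map $Q$ from $P_n$ to an associative algebra $A$ {\em preserves commutativity} if
\begin{equation}\label{cp}
\{f,g\}=0\Longrightarrow [Q(f),Q(g)]=0,\quad\forall\ f,g\in P_n.
\end{equation}
This is a small part of {\em Dirac's rule}, which asks for a nonzero scalar $h$ such that
\begin{equation}\label{dirac}
[Q(f),Q(g)]=h\,Q(\{f,g\}),\quad\forall\ f,g\in P_n.
\end{equation}
It is the part which ensures that integrals of motion remain integrals of motion after quantization.

By the theorem of Groenewold \cite{Gr} and van Hove \cite{vH}, no map satisfying \eqref{dirac} extends the Schr\"odinger representation or a finite multiple of it; see \cite{Go} for a careful account. Joseph \cite{J} studied Dirac's rule with Weyl algebras as targets, and Vey \cite{V} found the corresponding obstruction for formal deformations. On the other hand, \eqref{dirac} does hold for prequantization, which uses differential operators in $2n$ variables instead of $n$.

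These results leave open whether some quantization satisfies \eqref{cp}, that is, whether a single linear rule can quantize all integrable systems. The usual ordering rules fail, as examples of Hietarinta \cite{Hi} show. Sufficient conditions for quantizing one given system were obtained in \cite{GS,MN}. We know of no earlier answer for arbitrary linear maps. The standard method for commutativity preservers, that of functional identities \cite{B}, requires the range of the map to be large, and so does not apply.

We answer the question in the negative. The only hypothesis concerns the growth of the target algebra.

\smallskip
{\em If $n\ge2$, $\GK A<4n$, and $Q:P_n\to A$ preserves commutativity, then $Q(P_n)$ generates a nilpotent Lie algebra.}
\smallskip

\noindent The algebra of matrix differential operators with polynomial coefficients in $m$ variables has Gelfand--Kirillov dimension $2m$. Thus, apart from nilpotent solutions, condition \eqref{cp} alone forces the doubling of variables seen in prequantization. No normalization, irreducibility, or compatibility with degrees is required. As far as we know, the bound $4n$ is new even for maps satisfying \eqref{dirac}. Our results concern linear rules defined on all observables; we make no claim about the quantization of an individual integrable system.

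In Section \ref{s2} we show that the Lie algebra $P_n$ is zero product determined in the sense of \cite{BGLLZ}. The use of this property for commutativity preservers goes back to \cite{BS}. In Section \ref{s3} we deduce a graded substitute for Dirac's rule. Section \ref{s4} contains the main theorem and examples showing that it is sharp. In Section \ref{s5} we obtain a more precise result for domains. The last two sections treat the Schr\"odinger representation and star products, for all $n\ge1$.

\section{General remarks on the Poisson algebra}\label{s2}

All associative algebras are unital, and $A_m$ denotes the $m$th Weyl algebra. We abbreviate $P_n$ to $P$, write $z_1,\dots,z_{2n}$ for the variables $q_i,p_i$, and write $V$ for their linear span. Two elementary facts will be used repeatedly.
\begin{enumerate}
\item[(P1)] The powers $v^d$, where $0\ne v\in V$ and $d\ge0$, span $P$. Every homogeneous polynomial map of degree $d$ from $V$ to a vector space has the form $v\mapsto\Phi(v^d)$ with $\Phi$ linear.
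\item[(P2)] Every nonzero $\ell\in V$ becomes $q_1$ after a linear symplectic change of variables. In particular, $\{\ell,\,\cdot\,\}:P\to P$ is surjective.
\end{enumerate}

The first lemma is a dual form of Anders\'en's observation \cite{A} that divergence free polynomial vector fields are sums of shear fields.

\begin{lemma}\label{shear}
Let $X$ be a vector space and let $B:V\times P\to X$ be bilinear. Suppose that $B(\ell,v^k)=0$ for all $k\ge0$ and all $\ell,v\in V$ with $\{\ell,v\}=0$. Then there is a linear map $\Phi:P\to X$ such that $B(\ell,f)=\Phi(\{\ell,f\})$ for all $\ell\in V$, $f\in P$.
\end{lemma}

\begin{proof}
Clearly $B(V,1)=0$. Fix $d\ge0$. For $\ell,\ell',v\in V$, the element $\{\ell',v\}\ell-\{\ell,v\}\ell'$ commutes with $v$. Hence
\begin{equation}\label{cross}
\{\ell',v\}\,B(\ell,v^{d+1})=\{\ell,v\}\,B(\ell',v^{d+1}).
\end{equation}
We regard this as a polynomial identity in $v$. The linear functions $\{q_1,v\}$ and $\{p_1,v\}$ are coprime, so $B(q_1,v^{d+1})=\{q_1,v\}\varphi(v)$ for a homogeneous polynomial map $\varphi$ of degree $d$. Taking $\ell'=q_1$ in \eqref{cross} and cancelling, we get $B(\ell,v^{d+1})=\{\ell,v\}\varphi(v)$ for every $\ell$. Define $\Phi$ in degree $d$ by $\varphi(v)=(d+1)\Phi(v^d)$. Then $B(\ell,v^{d+1})=\Phi(\{\ell,v^{d+1}\})$, and (P1) finishes the proof.
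\end{proof}

In the next proof we let an element depending on a parameter commute with its own powers, and compare coefficients. This device was used for quantum tori in \cite[Section 7]{BGLLZ}.

\begin{theorem}\label{zpd}
Let $B:P\times P\to X$ be a bilinear map such that, for all $k\ge0$,
\begin{enumerate}
\item[(a)] $B(\ell,v^k)=0$ whenever $\ell,v\in V$ and $\{\ell,v\}=0$;
\item[(b)] $B(f,f^k)=0$ for all $f\in P$.
\end{enumerate}
Then there is a linear map $\Phi:P\to X$ such that $B(f,g)=\Phi(\{f,g\})$ for all $f,g\in P$. In particular, this holds if $B$ vanishes on all commuting pairs, i.e., $P$ is a zero product determined Lie algebra.
\end{theorem}

\begin{proof}
Take $\Phi$ from Lemma \ref{shear} and set $B'(f,g)=B(f,g)-\Phi(\{f,g\})$. Then $B'$ satisfies (b) and $B'(V,P)=0$. For $v\in V$, $f\in P$ and $s\in\F$ we therefore have
$$0=B'\big(v+sf,(v+sf)^k\big)=s\,B'\big(f,(v+sf)^k\big).$$
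The coefficient of $s$ gives $B'(f,v^k)=0$. Thus $B'=0$ by (P1).
\end{proof}

\section{A graded form of Dirac's rule}\label{s3}

Let $Q:P\to A$ be a commutativity preserving linear map, and let $L$ be the Lie subalgebra of $A$ generated by $Q(P)$. Put $\Phi_1=Q$. Theorem \ref{zpd} provides a linear map $\Phi_2:P\to L$ with
\begin{equation}\label{phi2}
[Q(f),Q(g)]=\Phi_2(\{f,g\}),\quad\forall\ f,g\in P.
\end{equation}
We will need the condition
\begin{equation}\label{cen}
\Phi_2(1)=[Q(q_1),Q(p_1)]\ \text{ commutes with }Q(P).
\end{equation}

\begin{lemma}\label{auto}
If $n\ge2$, then \eqref{cen} holds.
\end{lemma}

\begin{proof}
Given $v\in V$, we can choose $\ell,\ell'\in V$ which commute with $v$ and satisfy $\{\ell,\ell'\}=1$. Then $\Phi_2(1)=[Q(\ell),Q(\ell')]$ commutes with every $Q(v^d)$. Now use (P1).
\end{proof}

\begin{example}\label{n1}
Let $n=1$, take any $x,y\in A$, and set
$$Q(f)=\frac{\partial f}{\partial q_1}(0)\,x+\frac{\partial f}{\partial p_1}(0)\,y.$$
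Then $[Q(f),Q(g)]=\{f,g\}(0)\,[x,y]$, so $Q$ preserves commutativity. If $x,y$ generate $\mathfrak{sl}_2\subset M_2(\F)$, then \eqref{cen} fails and $L$ is not nilpotent.
\end{example}

\begin{proposition}\label{graded}
If \eqref{cen} holds, then there are linear maps $\Phi_k:P\to L$, $k\ge3$, such that
\begin{equation}\label{jk}
[\Phi_j(f),\Phi_k(g)]=\Phi_{j+k}(\{f,g\}),\quad\forall\ f,g\in P,\ j,k\ge1.
\end{equation}
\end{proposition}

\begin{proof}
We first construct the maps so that
\begin{equation}\label{rec}
[Q(\ell),\Phi_j(f)]=\Phi_{j+1}(\{\ell,f\}),\quad\forall\ \ell\in V,\ f\in P.
\end{equation}
Let $k\ge2$ and suppose that $\Phi_1,\dots,\Phi_k$ satisfy \eqref{rec} for $j<k$. By Lemma \ref{shear}, the map $\Phi_{k+1}$ exists provided that $\{\ell,f\}=0$ implies $[Q(\ell),\Phi_k(f)]=0$. To check this we may assume that $\ell=q_1$. Then $f$ does not involve $p_1$, and so $f=\{p_1,g\}$ for some $g$ which does not involve $p_1$. By \eqref{rec}, $\Phi_k(f)=[Q(p_1),\Phi_{k-1}(g)]$ and $[Q(q_1),\Phi_{k-1}(g)]=0$. Hence
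$$[Q(q_1),\Phi_k(f)]=[\Phi_2(1),\Phi_{k-1}(g)]=0,$$
because $\Phi_2(1)$ is central in $L$.

Now let $D_{j,k}(f,g)$ be the left side of \eqref{jk} minus the right side. We have $D_{1,1}=0$ by \eqref{phi2}. From \eqref{rec} and the Jacobi identity,
$$[Q(\ell),D_{j,k}(f,g)]=D_{j+1,k}(\{\ell,f\},g)+D_{j,k+1}(f,\{\ell,g\}).$$
Suppose that $D_{j,k}=0$. Taking $g=\ell^d$ with $\ell\ne0$ and using (P2), we find that $D_{j+1,k}(P,\ell^d)=0$. Thus $D_{j+1,k}=0$ by (P1), and similarly $D_{j,k+1}=0$. The result follows by induction.
\end{proof}

Extend the bracket $\F[t]$-bilinearly to $P[t]$. The proposition says that
$$\rho:tP[t]\to L,\qquad \rho(ft^k)=\Phi_k(f),$$
is a surjective homomorphism of Lie algebras.

\begin{lemma}\label{kill}
If $w\in t\F[t]$ and $\rho(q_1w)$ is a nilpotent element of $A$, then $\rho$ vanishes on $w^stP[t]$ for some $s\ge1$.
\end{lemma}

\begin{proof}
We have $(\ad\rho(q_1w))^s=0$ for some $s\ge1$. This operator sends $\rho(ft^k)$ to $\rho\big((\partial^sf/\partial p_1^s)\,w^st^k\big)$, and $\partial/\partial p_1$ is surjective.
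\end{proof}

\section{Algebras of Gelfand--Kirillov dimension less than $4n$}\label{s4}

Recall that $\GK A$ is the supremum of $\limsup_{k}(\log\dim U^k)/\log k$ over all finite dimensional subspaces $U\subseteq A$ containing $1$, and that $\GK A_m=2m$ (see \cite{KL}). If the ordered monomials in some $N$ elements of $A$ are linearly independent, then $\GK A\ge N$.

We need three lemmas. The first two will show that slow growth forces the maps $\Phi_k$, $k\ge2$, to be multiplicative on $\F[q_1,\dots,q_n]$, up to central factors and nilpotent elements. The third shows that this is incompatible with Dirac's rule.

\begin{lemma}\label{growth}
Let $S$ be a commutative subalgebra of $A$, let $x_1,\dots,x_r\in S$, and let $y_1,\dots,y_r\in A$ satisfy $[y_i,S]\subseteq S$. If $\Delta=\det([y_i,x_j])$ is not nilpotent, then $\GK A\ge2r$.
\end{lemma}

\begin{proof}
The localization $S'=S[\Delta^{-1}]$ is nonzero, the derivations $\ad y_i$ extend to it, and the matrix $([y_i,x_j])$ is invertible over it. If a polynomial $F$ over $\F$ satisfies $F(x)=0$ in $S'$, then applying these derivations shows that all its partial derivatives do too. By induction on the degree, $F=0$. Thus $x_1,\dots,x_r$ are algebraically independent in $S'$.

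We show that the monomials $x^\alpha y^\beta$ are linearly independent. Suppose that $\sum_{|\beta|\le d}F_\beta(x)y^\beta=0$. For $\lambda\in\F^r$, the derivation $\delta=[\,\cdot\,,\sum_j\lambda_jx_j]$ satisfies $\delta(S)=0$ and $\delta^2(y_i)=0$. Applying $\delta^d/d!$ to our relation, we get
$$\sum_{|\beta|=d}F_\beta(x)\prod_{i=1}^r\Big(\sum_{j=1}^r[y_i,x_j]\lambda_j\Big)^{\beta_i}=0.$$
As $\F$ is infinite, this is an identity of polynomials in $\lambda$. After an invertible linear substitution over $S'$, it gives $F_\beta(x)=0$ in $S'$ for $|\beta|=d$. Hence these $F_\beta$ are zero, and we conclude by induction on $d$.
\end{proof}

Put $T=\F[q_1,\dots,q_n,t]$ and $\partial_i=\partial/\partial q_i$. The next lemma is akin to the description of functionals with finite dimensional orbits on the Witt algebra in \cite{PS}.

\begin{lemma}\label{rank}
Let $\K$ be a field containing $\F$ and let $\mu:T\to\K$ be $\F$-linear. Suppose that all $2n\times2n$ minors of the pairing
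$$T^n\times T\to\K,\qquad \big((a_1,\dots,a_n),b\big)\mapsto\mu\Big(\sum_ia_i\partial_ib\Big),$$
vanish. Then $\mu(a)\mu(b)=\mu(1)\mu(ab)$ for all $a,b\in T$.
\end{lemma}

\begin{proof}
By extending scalars we may assume that $\F=\K$ is algebraically closed. Consider the ideal $I=\{b\in T\,|\,\mu(Tb)=0\}$. The right kernel of the pairing is
$$N=\{b\in T\,|\,\partial_1b,\dots,\partial_nb\in I\},$$
and $\dim T/N<2n$ by assumption. If $\dim T/I\le1$, then $\mu$ is a scalar multiple of evaluation at a point, and we are done. Suppose that $\dim T/I\ge2$.

If $I$ has two distinct zeros $x,x'$, then the $2n$ functionals $b\mapsto\partial_ib(x)$ and $b\mapsto\partial_ib(x')$ vanish on $N$. They are linearly independent, a contradiction.

Otherwise $I$ has a single zero $x$, with maximal ideal $\mathfrak m$. Since $\mathfrak m/I$ is nonzero and nilpotent, $I+\mathfrak m^2\ne\mathfrak m$. Hence there is a nonzero constant vector field $D$ such that $Db(x)=0$ for all $b\in I$. The $2n$ functionals $b\mapsto\partial_ib(x)$ and $b\mapsto D\partial_ib(x)$ vanish on $N$. They are linearly independent because the constant coefficient operators $\partial_i$, $D\partial_i$ are. This is again a contradiction.
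\end{proof}

The third lemma is an algebraic counterpart of van Hove's theorem on finite multiplicity \cite{vH}.

\begin{lemma}\label{hove}
Let $R$ be a nonzero algebra over a field $\E\supseteq\F$. Let $\pi:P_1=\F[q,p]\to R$ be a homomorphism of Lie algebras such that $\pi(1)$ is a nonzero element of $\E1$. Then $\pi(1)\pi(q^2)-\pi(q)^2$ is not nilpotent.
\end{lemma}

\begin{proof}
Put $h=\pi(1)^{-1}$ and $\Psi=h\pi$, so that $\Psi(1)=1$ and $[\Psi(f),\Psi(g)]=h\Psi(\{f,g\})$. Write $\hat\ell=\Psi(\ell)$ for linear $\ell$. Suppose, contrary to the claim, that $N=\Psi(q^2)-\hat q^{\,2}$ is nilpotent.

Let $x,y$ be central indeterminates, let $\xi=xq+yp$, and apply $\Psi$ to power series coefficientwise. Define
$$G(x,y)=\Psi(e^\xi)\,e^{-\hat\xi}=\sum_{a,b\ge0}G_{a,b}\,x^ay^b\in R[[x,y]].$$
Note that $G_{0,0}=1$. For linear $\ell$ we have
$$[\hat\ell,\Psi(e^\xi)]=h\{\ell,\xi\}\Psi(e^\xi),\qquad[\hat\ell,e^{-\hat\xi}]=-h\{\ell,\xi\}e^{-\hat\xi}.$$
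Therefore every $G_{a,b}$ commutes with $\hat q$ and $\hat p$.

The derivations $\ad\Psi(q^2)$ and $2hy\,\partial/\partial x$ of $R[[x,y]]$ agree on $\hat\xi$ and on $\Psi(e^\xi)$, hence on $G$. The same is true of $\ad\Psi(p^2)$ and $-2hx\,\partial/\partial y$. Comparing coefficients, we obtain
\begin{align*}
[N,G_{a,b+1}]&=2h(a+1)\,G_{a+1,b},\\
[\Psi(p^2),G_{a+1,b}]&=-2h(b+1)\,G_{a,b+1}.
\end{align*}
For all large $d$ we have $(\ad N)^d=0$, so the first formula gives $G_{d,0}=0$. The second then gives $G_{a,b}=0$ whenever $a+b=d$. Thus $G$ is a polynomial.

We now use $[\Psi(e^{xq}),\Psi(e^{yp})]=hxy\,\Psi(e^\xi)$. Since $e^{x\hat q}e^{y\hat p}=e^{hxy/2}e^{\hat\xi}$ and $e^{y\hat p}e^{x\hat q}=e^{-hxy/2}e^{\hat\xi}$, this identity becomes
$$G(x,0)G(0,y)\,e^{hxy/2}-G(0,y)G(x,0)\,e^{-hxy/2}=hxy\,G(x,y).$$
Set $y=x$ and apply an $\E$-linear functional on $R$ which sends $1$ to $1$. We see that $Y=e^{hx^2/2}$ satisfies $\alpha Y-\beta Y^{-1}=\gamma$, where $\alpha,\beta,\gamma\in\E[x]$ and $\alpha(0)=1$. This is impossible, as $Y$ is transcendental over $\E(x)$.
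\end{proof}

\begin{theorem}\label{main}
Let $A$ be an associative algebra with $\GK A<4n$, and let $Q:P_n\to A$ be a commutativity preserving linear map. If $n=1$, assume also \eqref{cen}. Then $Q(P_n)$ generates a nilpotent Lie algebra.
\end{theorem}

\begin{proof}
By Lemma \ref{auto} and Proposition \ref{graded}, the maps $\Phi_k$ and $\rho$ are defined. Let $R$ be the associative subalgebra generated by $Q(P)$. By \eqref{jk}, the elements $c_k=\Phi_k(1)$ are central in $R$, and the subalgebra $S$ generated by $\rho(tT)$ is commutative. We write $\equiv$ for congruence modulo the nilradical of $S$.
\smallskip

\noindent{\bf Claim 1.} For all $f,g\in\F[q_1,\dots,q_n]$ and $j,k\ge2$,
\begin{equation}\label{mult}
\Phi_j(f)\Phi_k(g)\equiv c_2\Phi_{j+k-2}(fg)\equiv c_j\Phi_k(fg).
\end{equation}

Define $\mu:T\to S$ by $\mu(b)=\rho(t^2b)$. For $a_1,\dots,a_n\in T$, the element $y=-\rho(t\sum_ia_ip_i)$ satisfies
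$$[y,\rho(tb)]=\mu\Big(\sum_ia_i\partial_ib\Big),\quad\forall\ b\in T.$$
In particular, $[y,S]\subseteq S$. By Lemma \ref{growth} with $r=2n$, every $2n\times2n$ minor of this pairing is nilpotent. Thus Lemma \ref{rank} applies over the fraction field of $S/\mathfrak p$, for each prime ideal $\mathfrak p$ of $S$. It follows that $\mu(a)\mu(b)\equiv\mu(1)\mu(ab)$. Taking $a=ft^{j-2}$ and $b=gt^{k-2}$ gives the first congruence. The second is the first one applied to the pair $1,fg$.
\smallskip

\noindent{\bf Claim 2.} The element $c_3$ is nilpotent.
\smallskip

Suppose not. Then the central localization $R[c_3^{-1}]$ is nonzero and has a simple quotient $\bar R$. The center $\E$ of $\bar R$ is a field. In the proof of this claim we work in $\bar R$, keep the same notation for images, and extend $\rho$ linearly over $\E$.

Central nilpotent elements of $\bar R$ are zero, so \eqref{mult} yields $c_3c_k=c_2c_{k+1}$ for $k\ge2$. As $c_3\ne0$, we get $c_2\ne0$ and
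$$c_k=c_2\tau^{k-2}\quad(k\ge2),\qquad\text{where }\tau=c_3/c_2\ne0.$$
By \eqref{mult} again, $\Phi_3(q_1)-\tau\Phi_2(q_1)=\rho\big(q_1t^2(t-\tau)\big)$ is nilpotent. Lemma \ref{kill}, applied over $\E$, shows that $\rho$ vanishes on all multiples of $t^{2s+1}(t-\tau)^s$ for some $s\ge1$.

Choose $e=\sum_ke_kt^k\in t^{2s+1}\E[t]$ such that $(t-\tau)^s$ divides $e-1$. Then $t^{2s+1}(t-\tau)^s$ divides $e^2-e$. Consequently $\pi(f)=\rho(fe)$ defines a homomorphism of Lie algebras $P\to\bar R$. We have
$$\pi(1)=\sum_ke_kc_k=c_2\tau^{-2}e(\tau)=c_2\tau^{-2}\ne0,$$
while
$$\pi(1)\pi(q_1^2)-\pi(q_1)^2=\sum_{j,k}e_je_k\big(c_j\Phi_k(q_1^2)-\Phi_j(q_1)\Phi_k(q_1)\big)$$
is a sum of commuting nilpotent elements, by \eqref{mult}. This contradicts Lemma \ref{hove} and proves the claim.
\smallskip

The two claims give
\begin{equation}\label{three}
\Phi_3(f)^2\equiv c_3\Phi_3(f^2)\equiv0,\quad\forall\ f\in\F[q_1,\dots,q_n].
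\end{equation}
In particular, $\rho(q_1t^3)$ is nilpotent. By Lemma \ref{kill}, $\rho$ vanishes on $t^{3s+1}P[t]$ for some $s$. Hence its image $L$ is nilpotent.
\end{proof}

\begin{corollary}\label{hom}
Let $n\ge1$. If there is a nonzero homomorphism of Lie algebras from $P_n$ to an associative algebra $A$, then $\GK A\ge4n$.
\end{corollary}

\begin{proof}
A homomorphism satisfies \eqref{cp} and \eqref{cen}. Its image is perfect by (P2), and a perfect nilpotent Lie algebra is zero.
\end{proof}

Example \ref{n1} shows that the extra hypothesis for $n=1$ is needed in Theorem \ref{main}. The next two examples show that $4n$ cannot be increased and that the nilpotency class is unbounded.

\begin{example}\label{preq}
Regard $A_{2n}$ as the algebra of differential operators on $P_n$. The prequantization map
$$Q(f)=\{f,\,\cdot\,\}+f-\sum_ip_i\frac{\partial f}{\partial p_i}$$
is injective. It is a homomorphism of Lie algebras, because $f\mapsto f-\sum_ip_i\,\partial f/\partial p_i$ is a derivation of the Poisson bracket. Here $\GK A_{2n}=4n$.
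\end{example}

\begin{example}
Let $\mathfrak m\subset P$ be the ideal of the origin and let $N\ge1$. The space
$$J=\sum_{k=1}^N\mathfrak m^{N+1-k}t^k+t^{N+1}P[t]$$
is a Lie ideal of $tP[t]$. The quotient is finite dimensional and nilpotent of class $N$, and it embeds in a matrix algebra by Ado's theorem. The map $Q(f)=ft+J$ preserves commutativity, and its range generates this quotient.
\end{example}

\section{Domains and Weyl algebras}\label{s5}

When there are no zero divisors, the commutator only sees the value of the Poisson bracket at one point.

\begin{theorem}\label{domain}
In the situation of Theorem \ref{main}, suppose that $A$ is a domain and that $Q(P_n)$ is not commutative. Let $Z$ be the center of the algebra $R$ generated by $Q(P_n)$, and let $\K$ be the fraction field of $Z$. Then there are a nonzero $c\in Z$ and a point $a\in\K^{2n}$ such that
$$[Q(f),Q(g)]=c\,\{f,g\}(a),\quad\forall\ f,g\in P_n.$$
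Moreover, the coordinates of $a$ are algebraically dependent over $\F$.
\end{theorem}

\begin{proof}
The congruences \eqref{mult} and \eqref{three} are now equalities. By (P2), they hold for all $f,g\in\F[v]$, where $v\in V$ is arbitrary. From \eqref{three} and (P1) we get $\Phi_3=0$, so $\Phi_2(P)\subseteq Z$.

Put $c=\Phi_2(1)$. We have $\Phi_2(v^d)^2=c\,\Phi_2(v^{2d})$ and $\Phi_2\ne0$, so $c\ne0$. By \eqref{mult}, the linear map $\chi=c^{-1}\Phi_2:P\to\K$ satisfies $\chi(v^d)=\chi(v)^d$. By (P1), it is evaluation at the point $a$ with coordinates $\chi(z_i)$.

If these coordinates were algebraically independent, then $Z$ would contain $2n$ algebraically independent elements $w_i$. The $Q(z_i)$ satisfy $[Q(z_i),Q(z_j)]=c\{z_i,z_j\}$. Since the Weyl algebra over $\K$ is simple, they generate a copy of it in $\K\otimes_ZR$. Their ordered monomials are therefore independent over $\K$. The ordered monomials in the $4n$ elements $w_i,Q(z_i)$ would then be independent over $\F$, contrary to $\GK A<4n$.
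\end{proof}

\begin{corollary}
Let $n\ge2$. A linear map $Q:P_n\to A_m$ satisfying
$$\{f,g\}=0\iff[Q(f),Q(g)]=0,\quad\forall\ f,g\in P_n,$$
exists if and only if $m\ge2n$.
\end{corollary}

\begin{proof}
For $m\ge2n$ use Example \ref{preq}. If $m<2n$, then $\Phi_2$ annihilates a nonzero polynomial by Theorem \ref{domain}. This polynomial has the form $\{q_1,g\}$, and then $[Q(q_1),Q(g)]=0$.
\end{proof}

\section{The Schr\"odinger representation}\label{s6}

We now drop the growth hypothesis and assume instead the canonical commutation relations.

\begin{theorem}\label{ccr}
Let $n\ge1$, let $A$ be any associative algebra, and let $Q:P_n\to A$ be a commutativity preserving linear map. Suppose that $[Q(q_1),Q(p_1)]=h1$ for a nonzero $h\in\F$. Let $C$ be the centralizer of $Q(V)$ in $A$.
\begin{enumerate}
\item[(a)] If $\dim C<\infty$, then $\dim Q(P_n)<\infty$.
\item[(b)] If $\dim C=1$, then there are a point $a\in\F^{2n}$ and a linear functional $\lambda$ on $P_n$ such that
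\begin{equation}\label{lin}
Q(f)=\sum_{i=1}^{2n}\frac{\partial f}{\partial z_i}(a)\,Q(z_i)+\lambda(f)1,\quad\forall\ f\in P_n.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{cen} holds, and $[Q(\ell),Q(v)]=h\{\ell,v\}1$ for all $\ell,v\in V$ by \eqref{phi2}. In particular, the operators $\ad Q(\ell)$ commute with each other. Let $W_d$ be the span of the products of at most $d$ elements of $Q(V)$, and let $A_{(d)}$ be the space of elements annihilated by every product of $d+1$ operators $\ad Q(\ell)$.

We have $A_{(d)}=CW_d$. Indeed, the $d$-fold commutators of $x\in A_{(d)}$ with $Q(V)$ define a symmetric $d$-linear map from $V$ to $C$. Some element of $CW_d$ defines the same map, and its difference with $x$ lies in $A_{(d-1)}$. So $A_{(d)}\subseteq CW_d$ by induction, and the reverse inclusion is clear.

By \eqref{rec},
\begin{equation}\label{iter}
\ad Q(\ell_1)\cdots\ad Q(\ell_k)\,Q(f)=\Phi_{k+1}\big(\{\ell_1,\dots\{\ell_k,f\}\dots\}\big).
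\end{equation}
This vanishes for $k>\deg f$. Hence $Q$ takes values in the subalgebra $A'=\bigcup_dCW_d$.

(a) Here $\dim CW_d=O(d^{2n})$, so $\GK A'\le2n$. By Theorem \ref{main}, the left side of \eqref{iter} vanishes for some $k$ independent of $f$. Thus $Q(P)\subseteq CW_{k-1}$.

(b) Here $A'\cong A_n$ is a domain with center $\F$, and it is generated by $Q(P)$. Theorem \ref{domain} gives $[Q(f),Q(g)]=h\{f,g\}(a)1$ for some $a\in\F^{2n}$. It follows that $Q(f)-\sum_i(\partial f/\partial z_i)(a)\,Q(z_i)$ commutes with $Q(V)$, and so is a scalar.
\end{proof}

Conversely, \eqref{lin} preserves commutativity whenever the $Q(z_i)$ satisfy the canonical commutation relations. Thus (b) is a complete description.

\begin{corollary}
Let $\F=\C$, $\hbar>0$ and $n,r\ge1$. Let $Q$ be a commutativity preserving linear map from $P_n$ to the linear operators on the Schwartz space $\mathcal S(\R^n,\C^r)$ such that
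$$Q(q_j)=x_j,\qquad Q(p_j)=-i\hbar\,\partial/\partial x_j,\qquad j=1,\dots,n.$$
Then $Q$ has finite dimensional range. If $r=1$, then $Q$ has the form \eqref{lin}.
\end{corollary}

\begin{proof}
A linear operator on $\mathcal S(\R^n,\C)$ which commutes with all $x_j$ and $\partial/\partial x_j$ is a scalar \cite[Lemma 7.1.4]{Ho}. Hence $C=M_r(\C)$, and Theorem \ref{ccr} applies.
\end{proof}

\section{Star products}\label{s7}

Let $\F$ be $\R$ or $\C$. A {\em star product} on a symplectic manifold $M$ is an associative $\F[[\hbar]]$-bilinear product
$$f\star g=fg+\sum_{k\ge1}\hbar^kB_k(f,g)$$
on $C^\infty(M)[[\hbar]]$ with unit $1$, where the $B_k$ are bidifferential operators and $B_1(f,g)-B_1(g,f)=\{f,g\}$. We write $[f,g]_\star$ for its commutator. Powers will always be pointwise powers.

\begin{theorem}\label{star}
For every star product on a symplectic manifold $M$ of dimension $2n\ge2$, there are $f,g\in C^\infty(M)$ with $\{f,g\}=0$ and $f\star g\ne g\star f$.
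\end{theorem}

\begin{proof}
Suppose that there is no such pair. Let $U$ be a Darboux chart which is an open cube. The star product restricts to $U$ and makes $A=C^\infty(U)((\hbar))$ an algebra over $\E=\F((\hbar))$. Every germ of a function extends to $M$, so
\begin{equation}\label{pow}
[f,f^k]_\star=0,\quad\forall\ f\in C^\infty(U),\ k\ge0.
\end{equation}
By linearization, \eqref{pow} also holds for $f\in C^\infty(U)[[\hbar]]$. We construct a linear map $Q:P\to A$ with $Q(f)=f+O(\hbar)$ such that $[Q(f),Q(g)]_\star$ satisfies conditions (a) and (b) of Theorem \ref{zpd}.
\smallskip

{\it Case 1}: $n\ge2$. Let $Q$ be the inclusion. By \eqref{pow}, only (a) for linearly independent $\ell,v$ needs checking. After a linear symplectic change of coordinates, $\ell=q_1$ and $v=q_2$. Take a point $x=(x',x'')$ and a neighborhood $U'\times U''\subseteq U$ of it, where $U'$ has coordinates $q_1,p_1$. Choose
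\begin{itemize}
\item $H\in C_c^\infty(U')$ equal to $q_1-q_1(x)+1$ near $x'$;
\item $G,G_1\in C_c^\infty(U'')$ with $G=q_2^k$ near $x''$ and $G_1=1$ near the support of $G$;
\item $\chi\in C^\infty(\R)$ with $\chi(0)=0$ and $\chi=1$ near $1$.
\end{itemize}
We take all these functions real valued. Extended by zero, $HG_1$ and $\chi(H)G$ Poisson commute on $M$, so their $\star$-commutator is zero. Near $x$ it equals $[q_1,q_2^k]_\star$, which proves (a).
\smallskip

{\it Case 2}: $n=1$. Since $\partial/\partial p_1$ is surjective on $C^\infty(U)$, the equation $[q_1,\tilde p]_\star=\hbar$ can be solved order by order for $\tilde p=p_1+O(\hbar)$. Put $Q(f)=f(q_1,\tilde p)$, using pointwise products. Then (b) follows from \eqref{pow}, and (a) is a special case of (b).
\smallskip

In both cases Theorem \ref{zpd} gives \eqref{phi2}. Therefore the $\E$-linear extension of $Q$ to $\E\otimes P$ also preserves commutativity. If an element of $A$ commutes with every $Q(z_i)$, then its leading coefficient is constant. Subtracting the leading term and repeating, we see that the centralizer of $Q(V)$ is $\E$.

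The element $[Q(q_1),Q(p_1)]_\star=\hbar+O(\hbar^2)$ thus lies in $\E$, by Lemma \ref{auto} in Case 1 and by construction in Case 2. By Theorem \ref{ccr}\,(a) over the field $\E$, the $\E$-span of $Q(P)$ is finite dimensional. But $Q(f)=f+O(\hbar)$, so the images of the monomials are linearly independent over $\E$. This is a contradiction.
\end{proof}

Quantum corrections do not help. If $Q=\mathrm{id}+\sum_{k\ge1}\hbar^kQ_k$, where the $Q_k$ are differential operators vanishing on constants, then $Q^{-1}(Q(f)\star Q(g))$ is again a star product. By Theorem \ref{star}, no such $Q$ preserves commutativity.

\end{document}
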